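\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}

\newcommand{\F}{{\mathbb F}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\comm}[2]{\lbrack\!\lbrack#1,#2\rbrack\!\rbrack}
\newcommand{\form}[2]{\langle#1,#2\rangle}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{notation}[equation]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcounter{step}
\newcommand{\step}[1]{\par\medskip\refstepcounter{step}%
 \noindent\emph{Step \thestep. #1}\ }

\begin{document}

\title[A short proof of automorphism rigidity]
{A short proof of automorphism rigidity for some unipotent groups in
positive characteristic}
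\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Lifschitz and Witte determined the virtual automorphisms of arithmetic
lattices in two families of unipotent groups over $\F_q((t))$: a family of
nonabelian two-dimensional groups, and the Heisenberg groups. We give a short,
self-contained proof of their theorems by linear algebra. It also applies to
the two-dimensional group in characteristic~$2$ that they left open.
\end{abstract}

\maketitle

\section{Introduction}

Automorphism rigidity asks whether the symmetries of a discrete subgroup all
come from the ambient group. As usual in the theory of lattices, subgroups of
finite index are not distinguished from the whole.

\begin{defn}[{\cite{LW}}]
A \emph{virtual automorphism} of a topological group is a topological
isomorphism between two open subgroups of finite index. A discrete
subgroup~$\Gamma$ of~$G$ is \emph{automorphism rigid} if each virtual
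automorphism of~$\Gamma$ agrees, on some finite-index subgroup, with a virtual
automorphism of~$G$.
\end{defn}

Malcev proved that lattices in simply connected nilpotent Lie groups have this
property (see \cite[Chap.~II]{Rag}). Lifschitz and Witte \cite{LW} obtained
analogues in positive characteristic for two families of groups, which we now
describe.

\begin{notation}
\begin{itemize}
\item $p$ is a prime, and $q$ and $r$ are powers of~$p$.
\item $F=\F_q((t))$, \ $x=t^{-1}$, \ $A=\F_q[x]$, \ and \ $K=\F_q(x)$.
\item Two subgroups are \emph{commensurable} if their intersection has finite
index in each. By clearing denominators, we see that $SA^n$ is commensurable
with~$A^n$ for every $S\in\GL(n,K)$.
\item An automorphism $\tau$ of~$F$ is \emph{affine} if it has the form
$\tau\bigl(u(x)\bigr)=\sigma\bigl(u(\alpha x+\beta)\bigr)$, where
$\alpha\in\F_q^\times$, $\beta\in\F_q$, and $\sigma\in\Gal(\F_q/\F_p)$ acts on
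coefficients. It is then a homeomorphism, and maps each of $A$ and~$K$ onto
itself.
\end{itemize}
\end{notation}

\begin{defn}
Let $G_2$ be $F\times F$ with the multiplication
\[ (y,z)(y',z')=(y+y',\ z+z'+y^ry'). \]
(This is the group of upper unitriangular $3\times3$ matrices with
superdiagonal $(y^r,y)$ and corner entry~$z$.) An \emph{arithmetic lattice}
in~$G_2$ is a subgroup commensurable with $A\times A$. The \emph{standard}
automorphisms of~$G_2$ are the maps
\[ \phi_{\tau,a}(y,z)=\bigl(a\,\tau(y),\ a^{r+1}\tau(z)\bigr), \]
with $\tau$ affine and $a\in K^\times$.
\end{defn}

The main theorem of \cite{LW} is the case $r>2$ of the following.

\begin{thm}\label{autG2}
Assume $r>1$, and let $\lambda$ be a virtual automorphism of an arithmetic
lattice~$\Gamma$ in~$G_2$. Then one can find
\begin{itemize}
\item a standard automorphism $\phi_{\tau,a}$ of~$G_2$,
\item a subgroup $\Gamma'$ of finite index in~$\Gamma$, and
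\item a homomorphism $\zeta\colon\Gamma'\to Z(\Gamma)$,
\end{itemize}
with $\lambda(\gamma)=\phi_{\tau,a}(\gamma)\,\zeta(\gamma)$ for every
$\gamma\in\Gamma'$.
\end{thm}

\begin{cor}\label{G2rigid}
For every~$r$, the arithmetic lattices in~$G_2$ are automorphism rigid.
\end{cor}

Both are proved in Section~\ref{G2Section}. The case $r=2$, which is left open
in \cite{LW}, needs no separate treatment.

\begin{defn}
Assume $p>2$, and put
$\form vw=\sum_{i=1}^m(v_iw_{m+i}-v_{m+i}w_i)$ for $v,w\in F^{2m}$. The
\emph{Heisenberg group}~$H$ is $F^{2m}\times F$ with the multiplication
\[ (v,z)(w,z')=\bigl(v+w,\ z+z'+\form vw\bigr). \]
An \emph{arithmetic lattice} in~$H$ is a subgroup commensurable with
$A^{2m}\times A$. The \emph{standard} automorphisms of~$H$ are the maps
\[ \phi_{T,\tau}(v,z)=\bigl(\tau(Tv),\ \tau(c_Tz)\bigr), \]
where $\tau$ is affine and $T\in\GL(2m,K)$ is \emph{conformally symplectic},
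meaning that $\form{Tv}{Tw}=c_T\form vw$ for a constant $c_T\in K^\times$.
\end{defn}

Any symplectic form defined over~$A$ takes the above shape in a suitable basis
of~$K^{2m}$, and the change of basis does not alter the class of arithmetic
lattices. We use these coordinates so that $\tau$, applied to each coordinate,
respects the form.

\begin{thm}[{\cite[Thm.~1.15]{LW}}]\label{autH}
Let $\lambda$ be a virtual automorphism of an arithmetic lattice~$\Gamma$
in~$H$. Then one can find
\begin{itemize}
\item a standard automorphism $\phi_{T,\tau}$ of~$H$,
\item a subgroup $\Gamma'$ of finite index in~$\Gamma$, and
\item a homomorphism $\zeta\colon\Gamma'\to Z(\Gamma)$,
\end{itemize}
with $\lambda(\gamma)=\phi_{T,\tau}(\gamma)\,\zeta(\gamma)$ for every
$\gamma\in\Gamma'$.
\end{thm}

\begin{cor}[{\cite[Cor.~1.16]{LW}}]\label{Hrigid}
The arithmetic lattices in~$H$ are automorphism rigid.
\end{cor}

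Section~\ref{HeisSection} obtains these two results from a dimension count.

\begin{rem}
The only earlier proof of Theorem~\ref{autG2} that we know is the one in
\cite{LW}. It reduces the theorem to a functional equation, and solves the
equation through fifteen auxiliary results on codimensions, degrees and
greatest common divisors. We keep the reduction, and replace all fifteen by the
one-page proof of Theorem~\ref{linear}. No result of \cite{LW} is assumed, but
the ideas of Lemmas~\ref{reduce} and~\ref{extend} come from there, as does the
identity~\eqref{identity} (see the proof of \cite[Lem.~2.11]{LW}).

Two other ingredients are familiar. Recovering field homomorphisms from
functions whose translates span a finite-dimensional space is the method of
the Levi-Civita functional equation; see \cite{Sze}, and \cite{GKV} for
additive functions on fields of characteristic zero. Comparing a minimal
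relation with its Frobenius twist is a standard device of Galois descent. The
point of this paper is that, once maps with finite image are discarded, the
twist separates the two halves of the commutator.
\end{rem}

\section{Arithmetic subgroups of the two-dimensional group~$G_2$}
\label{G2Section}

The group-theoretic lemmas below are stated so as to apply to~$H$ as well.

\begin{notation}
Let $G=F^n\times F$ be either $G_2$ with $r>1$ (so $n=1$), or $H$ (so $n=2m$).
Let $\Gamma$ be an arithmetic lattice in~$G$, and put $\Gamma_0=A^n\times A$.
We identify the central subgroup $Z=\{0\}\times F$ with~$F$. The commutator of
$(v,z)$ and $(w,z')$ is then $\comm vw\in Z$, where
\[ \comm vw=v^rw-vw^r \ \text{ in } G_2,
   \qquad \comm vw=2\form vw \ \text{ in } H. \]
In~$G_2$, expanding the two brackets gives
\begin{equation}\label{identity}
 \comm{vx^r}{y}-\comm{v}{xy}=v^rd\,y, \qquad\text{where } d=x^{r^2}-x\neq0 .
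\end{equation}
A standard automorphism $\phi$ of~$G$ has the form
$(v,z)\mapsto\bigl(S\tau(v),c\,\tau(z)\bigr)$, with $S\in\GL(n,K)$ and
$c\in K^\times$. So $\phi(\Gamma_0)=SA^n\times cA$, and therefore
$\phi(\Gamma)$ is commensurable with~$\Gamma$.
\end{notation}

\begin{lem}\label{reduce}
Let $\lambda$ be a virtual automorphism of~$\Gamma$. There are finite-index
subgroups $V_1,V_2$ of~$A^n$, an additive bijection $f\colon V_1\to V_2$, and
an additive map $g\colon K\to K$ with $g(A)$ infinite, such that
\begin{enumerate}
\item\label{reduce-eq} $g\bigl(\comm vw\bigr)=\comm{f(v)}{f(w)}$ for all
$v,w\in V_1$; and
\item\label{reduce-done} if a standard automorphism $\phi$ induces $f$ on
$V_1\subset G/Z$, then $\lambda=\phi\,\zeta$ on a finite-index
subgroup~$\Gamma'$ of~$\Gamma$, for some homomorphism
$\zeta\colon\Gamma'\to Z(\Gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Restrict $\lambda$ to an isomorphism $\Gamma_1\to\Gamma_2$ between finite-index
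subgroups of $\Gamma\cap\Gamma_0$, and let $V_i$ be the projection
of~$\Gamma_i$ to~$A^n$. If $v\neq0$, then $\comm{v}{V_i}\neq0$: in $G_2$ the
polynomial $v^ry-vy^r$ has only finitely many roots~$y$, and in $H$ the set
$V_i$ spans~$F^n$. Hence $Z(\Gamma_i)=\Gamma_i\cap Z$. So $\lambda$ induces an
isomorphism $f\colon V_1\to V_2$, and an isomorphism
$\Gamma_1\cap Z\to\Gamma_2\cap Z$ between finite-index subgroups of~$A$. Let
$g$ be any $\F_p$-linear extension of the latter to~$K$. Since $\lambda$
preserves commutators, \eqref{reduce-eq} holds.

For \eqref{reduce-done}, let $\Gamma'=\Gamma_1\cap\phi^{-1}(\Gamma)$ and
$\zeta(\gamma)=\phi(\gamma)^{-1}\lambda(\gamma)$. The values of~$\zeta$ lie in
$\Gamma\cap Z$. They are central, so $\zeta$ is a homomorphism.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{autG2}}]
Take $f$ and $g$ from Lemma~\ref{reduce}. Theorem~\ref{linear} below, with
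$L=K$, provides $a\in K^\times$ and a field homomorphism $\tau\colon K\to K$,
such that $f=a\tau$ on~$V_1$. By Lemma~\ref{affine} below, $\tau$ is affine.
Thus Lemma~\ref{reduce}\eqref{reduce-done} applies to $\phi_{\tau,a}$.
\end{proof}

\begin{lem}\label{affine}
Suppose $S\tau(V_1)=V_2$, where $\tau\colon K\to K$ is a field homomorphism,
$S\in\GL(n,K)$, and $V_1,V_2$ have finite index in~$A^n$. Then $\tau$ is the
restriction of an affine automorphism of~$F$.
\end{lem}

\begin{proof}
The group $\tau(V_1)=S^{-1}V_2$ is commensurable with both $\tau(A)^n$
and~$A^n$, so $\tau(A)$ is commensurable with~$A$. The powers of $\tau(x)$
therefore have a common denominator, which forces $\tau(x)\in A$. Since $\tau$
restricts to an automorphism of~$\F_q$, we have $\tau(A)=\F_q[\tau(x)]$. This
has finite index in~$A$ only if $\tau(x)$ has degree~$1$.
\end{proof}

\begin{lem}\label{extend}
Let $\phi$ be a standard automorphism of~$G$, let $\Gamma'$ have finite index
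in~$\Gamma$, and let $\zeta\colon\Gamma'\to Z$ be a homomorphism. Then some
topological automorphism of~$G$ agrees with $\phi\,\zeta$ on a finite-index
subgroup of~$\Gamma'$.
\end{lem}

\begin{proof}
We may assume $\Gamma'\subset\Gamma_0$. Then $[\Gamma',\Gamma']$ has finite
index in~$A$. This follows in~$G_2$ from \eqref{identity}, and in~$H$ from
$\comm{ve_1}{ye_{m+1}}=2vy$, by fixing a suitable $v\neq0$ and letting $y$ run
through a finite-index subgroup of~$A$. So $\zeta(\Gamma'\cap Z)$ is finite.
Let $C$ be a complement to it in the $\F_p$-vector space~$Z$. After replacing
$\Gamma'$ by the finite-index subgroup $\zeta^{-1}(C)$, we have
$\zeta(\Gamma'\cap Z)=0$, so $\zeta(v,z)=\bigl(0,h(v)\bigr)$ for an additive
map~$h$ on a subgroup of~$A^n$. Extend $h$ additively to
$F^n=A^n\oplus(t\F_q[[t]])^n$, making it zero on the second summand. Then $h$
is continuous, and
\[ (v,z)\mapsto\phi(v,z)\bigl(0,h(v)\bigr)
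   =\bigl(S\tau(v),\ c\,\tau(z)+h(v)\bigr) \]
is both a homomorphism and a homeomorphism.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{G2rigid}}]
For $r>1$, combine Theorem~\ref{autG2} with Lemma~\ref{extend}. For $r=1$ we
argue as in \cite[Prop.~1.6]{LW}. The group $G_2$ is then abelian, and is the
direct product of $A\times A$ and the open subgroup
$C=t\F_q[[t]]\times t\F_q[[t]]$. An isomorphism $\Gamma_1\to\Gamma_2$ between
finite-index subgroups of $A\times A$ extends to $\Gamma_1C\to\Gamma_2C$, by
the identity on~$C$.
\end{proof}

\subsection{Solving the commutator equation by linear algebra}
It remains to prove the following result. We allow an arbitrary target
field~$L$, which helps to keep arguments and values apart.

\begin{thm}\label{linear}
Assume $r>1$. Let
\begin{itemize}
\item $L$ be a field of characteristic~$p$,
\item $V$ be a finite-index subgroup of~$A$, and
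\item $f\colon V\to L$ and $g\colon K\to L$ be additive, with $f$ injective.
\end{itemize}
Suppose that
\[ g(v^ry)-g(vy^r)=f(v)^rf(y)-f(v)f(y)^r \qquad\text{for all } v,y\in V. \]
Then $f=a\tau$ on~$V$, for some $a\in L^\times$ and some field homomorphism
$\tau\colon K\to L$.
\end{thm}

Here is the idea. Regard the four terms as functions of~$y$, and consider the
operator that replaces $y$ by~$xy$. If $f$ and~$g$ are the identity, the first
term on each side is an eigenvector with eigenvalue~$x$, and the second is an
eigenvector with eigenvalue~$x^r$. So a polynomial in the operator removes the
second terms and keeps the first. We show that such a polynomial always exists.

\begin{notation}\label{M}
\begin{itemize}
\item An additive map $h\colon K\to L$ is \emph{negligible} if $h(A)$ is
finite, that is, if $h$ vanishes on a finite-index subgroup of~$A$. Let $M$ be
the $L$-vector space of all additive maps $K\to L$, modulo the negligible ones.
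We use the same letter for a map and its class.
\item For $c\in K$, put $(\rho_ch)(y)=h(cy)$. This preserves negligibility,
because $cA$ is commensurable with~$A$ when $c\neq0$. We obtain a ring
homomorphism $\rho\colon K\to\End_L(M)$. In particular, the operators $\rho_c$
commute, and $\rho_c$ is invertible for $c\neq0$.
\item We make $M$ an $L[X]$-module by letting $X$ act as~$\rho_x$. An element
is \emph{torsion} if some nonzero polynomial kills it. The torsion elements
form a submodule that is stable under every~$\rho_c$.
\item For $P=\sum\ell_iX^i\in L[X]$, put $\widetilde P=\sum\ell_i^rX^i$.
\end{itemize}
If $V$ has finite index in~$A$ and $c_1,\dots,c_k\in K$, then the elements
$w\in V$ with $c_1w,\dots,c_kw\in V$ form a finite-index subgroup of~$A$. In
particular, every element of~$K$ is a quotient of two elements of~$V$.
\end{notation}

\begin{proof}[{\bf Proof of Theorem~\ref{linear}}]
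\setcounter{step}{0}
Extend $f$ additively to~$K$. It is injective on~$V$, so $f\neq0$ in~$M$.
Define additive maps $f^r(y)=f(y)^r$ and $g_v(y)=g(vy^r)$. The hypothesis gives
the following equation in~$M$:
\begin{equation}\label{main}
 \rho_{v^r}g-g_v=f(v)^r\,f-f(v)\,f^r \qquad\text{for all } v\in V.
\end{equation}

\step{$g$ is torsion.}\label{gtorsion}
Let $W\subset M$ be the $L$-span of $f$, $f^r$, $Xf$ and $Xf^r$. Suppose
$v,vx^r\in V$. Applying $g$ to \eqref{identity}, we find that
\[ g(v^rd\,y)=f(vx^r)^rf(y)-f(vx^r)f(y)^r-f(v)^rf(xy)+f(v)f(xy)^r \]
whenever $y,xy\in V$. Hence $\rho_{v^rd}\,g\in W$. Choose $w\neq0$ with
$w,wx,\dots,wx^{r+4}\in V$, and take $v=wx^i$ for $0\le i\le4$. The five
vectors $X^{ri}\rho_{w^rd}\,g$ lie in~$W$, so they are linearly dependent. Thus
$\rho_{w^rd}\,g$ is torsion, and $\rho_{w^rd}$ is invertible.

\step{If $Pf=0$, then $\widetilde Pf^r=0$. If $Pg=0$, then
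$\widetilde Pg_v=0$ for all $v\in V$.}\label{twist}
Write $P=\sum\ell_iX^i$, so that $P^r=\sum\ell_i^rX^{ri}$. For $y\in A$ we have
\begin{align*}
 (\widetilde Pf^r)(y)&=\textstyle\sum\ell_i^r\,f(x^iy)^r
   =\bigl((Pf)(y)\bigr)^r,\\
 (\widetilde Pg_v)(y)&=\textstyle\sum\ell_i^r\,g(x^{ri}vy^r)=(P^rg)(vy^r).
\end{align*}
The first expression takes finitely many values if $Pf$ is negligible. The
second does so if $Pg$, and hence $P^rg$, is negligible.

\step{$f$ is torsion.}\label{ftorsion}
By Steps~\ref{gtorsion} and~\ref{twist}, the left side of \eqref{main} is
torsion. So $f(v)^{r-1}f-f^r$ is torsion for each nonzero $v\in V$. Because
$f(V)$ is infinite and $r>1$, there are two such~$v$ with different values of
$f(v)^{r-1}$. Subtract the corresponding elements.

\step{Let $P$ be the monic generator of the ideal of polynomials that kill both
$f$ and~$g$. Then $\widetilde P$ does not kill both $f$ and~$g$.}\label{minimal}
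(The ideal is nonzero by Steps~\ref{gtorsion} and~\ref{ftorsion}.) Otherwise
$\widetilde P=P$, since the two are monic of the same degree. The coefficients
of~$P$ are then algebraic over~$\F_p$, so $P$ divides some nonzero
$Q\in\F_p[X]$. Hence $0=Qf=\rho_{Q(x)}f$. This is impossible, because
$Q(x)\neq0$ and $f\neq0$.

\step{Construction of~$\tau$.}
Put $f'=\widetilde Pf$ and $g'=\widetilde Pg$, and apply $\widetilde P$ to
\eqref{main}. By Step~\ref{twist} the second term on each side disappears,
leaving
\[ \rho_{v^r}g'=f(v)^r\,f' \qquad\text{for all } v\in V. \]
If $g'$ were zero, $f'$ would be zero too, contrary to Step~\ref{minimal}. So
$g'\neq0$. For $v,w\in V$ with $w\neq0$, eliminating $f'$ gives
\[ \rho_{(v/w)^r}\,g'=\bigl(f(v)/f(w)\bigr)^r\,g'. \]
Every element of~$K$ has the form $v/w$, and the $r$th power map of~$L$ is an
injective ring homomorphism. Therefore $\tau(v/w)=f(v)/f(w)$ is a well-defined
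map $K\to L$, characterized by $\rho_{c^r}g'=\tau(c)^rg'$. It is a ring
homomorphism because $c\mapsto\rho_{c^r}$ is. Finally, fix~$w$ and put
$a=f(w)/\tau(w)$. Then $f(v)=a\,\tau(v)$ for all $v\in V$.
\end{proof}

\section{Arithmetic subgroups of Heisenberg groups}\label{HeisSection}

We keep Notation~\ref{M}, with $L=K$, and put $n=2m$. Let $e_1,\dots,e_n$ be
the standard basis of~$K^n$. For each~$j$, let $e_j^*\in\{\pm e_1,\dots,\pm
e_n\}$ be the vector with $\form{v}{e_j^*}=v_j$ for all~$v$.

\begin{proof}[{\bf Proof of Theorem~\ref{autH}}]
\setcounter{step}{0}
Take $f$ and $g$ from Lemma~\ref{reduce}, and extend $f$ to an additive map
$K^n\to L^n$. We have $g\neq0$ in~$M$ and, since $p>2$,
\begin{equation}\label{Heq}
 g\bigl(\form vw\bigr)=\form{f(v)}{f(w)} \qquad\text{for all } v,w\in V_1.
\end{equation}
Choose a finite-index subgroup $U$ of~$A$ with $U^n\subset V_1$.

\step{$f=S\tau$ on~$V_1$, for some $S\in\GL(n,L)$ and some field homomorphism
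$\tau\colon K\to L$.}
Define an $L$-linear map $\Phi\colon L^n\to M^n$ by letting the $j$th
coordinate of $\Phi(u)$ be $y\mapsto\form{u}{f(ye_j^*)}$. Taking $w=ye_j^*$ in
\eqref{Heq}, with $y\in U$, we get
\begin{equation}\label{Phi}
 \Phi\bigl(f(v)\bigr)=(\rho_{v_1}g,\dots,\rho_{v_n}g)
 \qquad\text{for all } v\in V_1.
\end{equation}
Let $N\neq0$ be the $L$-span of $\{\rho_bg\mid b\in U\}$. By \eqref{Phi}, the
image of~$\Phi$ contains~$N^n$. Comparing dimensions shows that $\dim_LN=1$ and
that $\Phi$ is an isomorphism onto~$N^n$. In particular,
$\rho_{b/b'}\,g\in Lg$ for $b,b'\in U$ with $b'\neq0$. Hence
$\rho_cg=\tau(c)g$ for all $c\in K$, where $\tau$ is a field homomorphism, and
$N=Lg$. Identify $N$ with~$L$ by means of the basis vector~$g$. Then $\Phi$
becomes an element of $\GL(n,L)$, and \eqref{Phi} says that
$f(v)=\Phi^{-1}\tau(v)$.

\step{$f$ is induced by a standard automorphism.}
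By Lemma~\ref{affine}, $\tau$ is affine. So $f(v)=\tau(Tv)$ on~$V_1$, where
$T=\tau^{-1}(S)\in\GL(n,K)$. Fix a nonzero $b\in U$, and apply \eqref{Heq} to
$be_i$ and~$be_j$. As $\form{e_i}{e_j}\in\F_p$, the result is
\[ \tau\bigl(b^2\form{Te_i}{Te_j}\bigr)=\form{e_i}{e_j}\,g(b^2). \]
Thus $T$ multiplies the form by $c_T=b^{-2}\,\tau^{-1}\bigl(g(b^2)\bigr)$,
which is nonzero because $T$ is invertible. So $\phi_{T,\tau}$ is a standard
automorphism that induces~$f$, and Lemma~\ref{reduce}\eqref{reduce-done}
finishes the proof.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{Hrigid}}]
Combine Theorem~\ref{autH} with Lemma~\ref{extend}.
\end{proof}

\end{document}
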